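# Quantum defect theory of the correlation spectrum near intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Frobenius-Perron spectrum of analytic one-dimensional maps with a fixed point that is about to become marginal. The Fredholm determinant is written exactly in terms of two Jost functions, which have asymptotic expansions to all orders in the distance from intermittency. This gives a quantization condition of Rydberg type, whose quantum defect tends to the scattering phase of the intermittent map. For a general map the condition holds away from a discrete set of points. For the piecewise parabolic maps we prove that this set is empty, and we obtain an expansion that is uniform in the quantum number up to the upper edge of the spectrum. It contains a logarithmic term and corrects the eigenvalue formula of Bene, Kaufmann and Lustfeld.

## I. Introduction

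When a fixed point of a chaotic map is only weakly unstable, orbits stay near it for long laminar periods and correlations decay slowly. The decay rates are given by the eigenvalues $\lambda_n$ of the Frobenius-Perron operator

$$(H\varphi)(x)=\sum_i|\psi_i'(x)|\,\varphi(\psi_i(x))\tag{1}$$

on analytic functions, where the $\psi_i$ are the inverse branches of the map. The standard example is the piecewise parabolic family [1],

$$\psi_0(x)=\frac{1+r}{2}\,x-\frac r2\,x^2,\qquad \psi_1=1-\psi_0 ,\tag{2}$$

which becomes the weakly intermittent cusp map at $r=1$. We put $\epsilon=1-r$ and $\gamma=-\ln\psi_0'(0)$.

Kaufmann, Lustfeld and Bene [2] found that the eigenvalues are close to those of the lower branch alone, $e^{-n\gamma}$. They also noticed numerically that the deviation, in units of the level spacing, depends essentially on $\lambda$ only. In Ref. [3] the same authors reduced the problem approximately to the hydrogen atom. Perturbation theory then led them to

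$$\lambda_n=\exp\left[-n\left(\frac\epsilon2+\frac78\epsilon^2\right)\right]+O(\epsilon^3),\qquad n\epsilon\ll1 .\tag{3}$$

Antoniou, Shkarin and Yarevsky studied the family further [4]. They proved that, on suitable Hardy spaces, the spectrum of the cusp map consists of $[0,1]$ and an undetermined set of isolated eigenvalues [5]. This followed Rugh [6], who constructed a regularized determinant for intermittent maps and continued it across the continuous spectrum. For the Farey map and its deformations, Hilbert space representations are also available [7,8]. These works do not locate the individual eigenvalues with $n$ of order $1/\gamma$, which are the ones that merge into the continuum.

Here we show that the exponents $s=-\ln\lambda$ obey an exact condition

$$s=\gamma\,[\,n+\mu_\gamma(s)\,],\qquad n\in\mathbb Z .\tag{4}$$

The quantum defect $\mu_\gamma$ has an expansion in powers of $\gamma$ to all orders, and $\pi\mu_0$ is the phase of the regularized determinant on its cut. This is the counterpart of Seaton's theorem for Rydberg atoms [9], and it proves the observation of Ref. [2]. For the maps (2) the condition accounts for every nontrivial eigenvalue above any fixed positive threshold. Moreover, for every fixed $S$,

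$$-\ln\lambda_n=n\left(\frac\epsilon2+\frac98\epsilon^2\right)+\frac52\,n^2\epsilon^3\ln(n\epsilon)+O(n^2\epsilon^3)\tag{5}$$

uniformly in $1\le n\le S/\epsilon$.

Section II diagonalizes the laminar motion, uniformly in $\gamma$. Section III derives Eq. (4) for a general family, repellers included. Section IV shows that the determinant of the cusp map has neither isolated nor embedded zeros. Section V gives the resulting spectrum of the maps (2), and Section VI concludes. Appendix A contains a lemma on asymptotic expansions, and Appendix B the estimates at the upper edge.

## II. The laminar motion

We consider finitely many inverse branches depending on a small parameter $\gamma\ge0$. We write $\psi=\psi_0$ and denote its iterates by $\psi^k$. The assumptions are the following.

**(H1)** The branches map $[0,1]$ monotonically onto subintervals with disjoint interiors, which need not cover $[0,1]$. For $\gamma>0$, $|\psi_i'|<1$ on $[0,1]$. Furthermore,

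$$\psi(x)=e^{-\gamma}x-a(\gamma)x^2+O(x^3),\qquad a:=a(0)>0 .\tag{6}$$

**(H2)** There are bounded convex domains $\Omega_1,\Omega$, symmetric about the real axis, with $\overline{\Omega}_1\cup[0,1]\subset\Omega$. The branches are holomorphic in $(x,\gamma)$ near $\overline\Omega\times\{0\}$. At $\gamma=0$ we have $\psi_i(\overline\Omega)\subset\Omega_1$ for $i\ge1$, and the sets $\psi^k(\overline\Omega_1)$, $k\ge0$, lie in $\Omega\setminus\{0\}$ and shrink to $0$.

For the maps (2), $a=1/2$, and we take $\Omega=\{|x-0.6|<0.625\}$ and $\Omega_1=\{|x-0.58|<0.45\}$. Indeed, at $r=1$ we have $\psi_1(0.6+w)=0.58-0.4w+w^2/2$, which gives the inclusion. Also, $\psi=\frac12-\frac12(1-x)^2$ maps $\overline\Omega_1$ into the invariant disc $|x-\frac12|<\frac12$. There $\psi^k\to0$ locally uniformly, by Vitali's theorem.

Constants $C$ and $O$-terms below do not depend on $\gamma$. The symbol $v\otimes w$ denotes the operator $g\mapsto w(g)v$.

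*The determinant.* Let $\mathcal B$ and $\mathcal B_1$ be the spaces of square integrable holomorphic functions on $\Omega$ and $\Omega_1$. Write $H=A+B$, where $Ag=\psi'\,g\circ\psi$. We regard $A^k$ as an operator from $\mathcal B$ to $\mathcal B_1$, and $B$ as an operator from $\mathcal B_1$ to $\mathcal B$. Restriction to a relatively compact subdomain is of trace class, so $B$ is of trace class and analytic in $\gamma$. For $|z|<1$ put

$$Q(z)=\sum_{k\ge0}z^kA^k,\qquad K(z)=zQ(z)B,\qquad D_\gamma(z)=\det(1-K(z)).\tag{7}$$

Convergence follows from the estimates below.

For $\gamma>0$, the nonzero eigenvalues of $H$ are the reciprocals of the zeros of the entire function $d_\gamma(z)=\det(1-zH)$. By Ruelle's trace formula [10], a composition $\Psi$ of branches with fixed point $x_*$ contributes $|\Psi'(x_*)|/(1-\Psi'(x_*))$ to the traces. The pure powers of $\psi$ give the eigenvalues $e^{-n\gamma}$, and all other compositions make up the traces of the powers of $K$. Hence

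$$d_\gamma(z)=D_\gamma(z)\prod_{n\ge1}(1-ze^{-n\gamma}).\tag{8}$$

The function $D_0$ has the same periodic orbit expansion as the regularized determinant of Ref. [6].

*A uniform time coordinate.* It is known that linearizing coordinates degenerate into the Fatou coordinate at a marginal fixed point [11]. We need this on a particular domain, so we give the construction. Put

$$X(t)=\frac{\gamma}{a(e^{\gamma t}-1)},\qquad \nu(t)=\operatorname{Re}t+\operatorname{dist}\left(\operatorname{Im}t,\tfrac{2\pi}{\gamma}\mathbb Z\right).\tag{9}$$

At $\gamma=0$ these mean $1/(at)$ and $\operatorname{Re}t+|\operatorname{Im}t|$. If $\nu(t)>0$ and $|\operatorname{Im}t|\le\pi/\gamma$, then

$$|e^{-\gamma t}|\le e^\pi,\qquad |X|\le C/|t|,\qquad |X'|\le C/|t|^2,\qquad \nu\le\sqrt2\,|t| .\tag{10}$$

The function

$$\rho(x,\gamma)=\frac1{a\psi(x)}-\frac{e^\gamma}{ax}-\frac{e^\gamma-1}{\gamma}$$

is holomorphic near $(0,0)$ and vanishes there. Substitution shows that $\psi\circ X=X\circ F$, where

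$$F(t)=t+1+\gamma^{-1}\ln\left[1+\gamma e^{-\gamma(t+1)}\rho(X(t),\gamma)\right].\tag{11}$$

Since $\gamma e^{-\gamma t}=aX(1-e^{-\gamma t})$, we get $|F-t-1|\le C/\nu$ for large $\nu$. Cauchy's estimate on discs of radius $\nu/4$ gives $|F'-1|\le C/\nu^2$.

Fix a large $R$ and let $W=\{\nu\ge R\}$. On $W$ we have $\nu\circ F\ge\nu+\frac12$, so the product $\prod_kF'(F^k(t))$ converges. Therefore $\Phi(t)=R+\lim_k[F^k(t)-F^k(R)]$ exists, depends continuously on $\gamma\ge0$, and satisfies

$$\Phi\circ F=\Phi+1,\qquad \Phi(R)=R,\qquad |\Phi'-1|\le C/\nu\le1/40 .\tag{12}$$

The difference $\Phi(t)-t$ has period $2\pi i/\gamma$.

At $\gamma=0$ the quantity $1/(a\psi^k(x))$ increases by $1+o(1)$ per step, uniformly on $\overline\Omega_1$. Thus for some fixed $k_1$ and all small $\gamma$ we can write $\psi^{k_1}(x)=X(t(x))$, where $t(x)$ is holomorphic and stays in a bounded part of $W$. We define the time coordinate on $\Omega_1$ by $u(x)=\Phi(t(x))-k_1$. Both $u$ and $u'$ are uniformly bounded, and $|\psi^k|\le C/k$ on $\Omega_1$.

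*The eigenfunction expansion.* Let $\Gamma$ be the upward path $t=R-|y|/2+iy$, $|y|\le\pi/\gamma$. Define

$$e_p=-u'e^{-pu},\qquad \ell_p(g)=-\frac1{2\pi i}\int_\Gamma g(X(t))\,e^{p\Phi(t)}X'(t)\,dt,\qquad \Pi_p=e_p\otimes\ell_p .\tag{13}$$

For $|\arg p|\le\frac14$, Eq. (12) gives $\operatorname{Re}[p(\Phi-R)]\le-|p||y|/6$ on $\Gamma$. In this sector $\Pi_p$ is therefore holomorphic in $p$ and continuous in $\gamma\ge0$, with

$$\|\ell_p\|\le C|e^{pR}|,\qquad \|\Pi_p\|\le Ce^{C|p|}.\tag{14}$$

It is real for real $p$. We fix $k_0\ge k_1+2$ so large that $\operatorname{Re}u+k_0>R+1$ on $\Omega_1$ and $\|e^{-pk_0}\Pi_p\|\le Ce^{-p}$ for $p>0$.

Let $\gamma>0$ and put $\sigma(X(t))=e^{-\gamma\Phi(t)}$. As a function of $w=e^{-\gamma t}$, the difference $\Phi-t$ is single valued and $O(|\ln|w||)$ near $w=0$, hence regular there. So $\sigma$ is holomorphic on $X(W)\cup\{0\}$, and its only zero is a simple one at $0$. The curve $X(\Gamma)$ encircles $0$ once clockwise. The residue theorem then gives, for $g\in\mathcal B$ and $x$ near $0$,

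$$g=\sum_{n\ge1}\ell_{n\gamma}(g)\,\sigma^{n-1}\sigma' .\tag{15}$$

By Eq. (14) the series converges where $\operatorname{Re}\Phi>R$. This region is connected to $x=0$, because $\operatorname{Re}\Phi$ increases along horizontal rays, so Eq. (15) holds throughout it. With $\mathbb N=\{1,2,\dots\}$ we conclude that

$$A^k=\gamma\sum_{p\in\gamma\mathbb N}e^{-pk}\,\Pi_p\qquad(k\ge k_0),\tag{16}$$

$$Q(z)=\sum_{k<k_0}z^kA^k+z^{k_0}\gamma\sum_{p\in\gamma\mathbb N}\frac{e^{-pk_0}\,\Pi_p}{1-ze^{-p}} .\tag{17}$$

In particular $Q$ is meromorphic in $z$, and it is bounded uniformly in $\gamma$ on compact subsets of $\mathbb C\setminus[1,\infty)$.

## III. The quantization condition near intermittency

A family $f_\gamma$ of holomorphic functions is said to have a *complete expansion* on a domain if $f_\gamma=\sum_{j<N}\gamma^jf^{[j]}+O(\gamma^N)$ for every $N$, uniformly on compact subsets. The following fact is proved in Appendix A.

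**Lemma 1.** *Let $f_\gamma$ be holomorphic on a connected domain, with values in a Banach space, and of order $O(\gamma^{-M})$ on compact subsets for some $M$. If it has a complete expansion on one disc, then it has one on the whole domain.*

We first check that $Q$ has a complete expansion for $|z|<1$. The points $x_k=\psi^k(x)$, $x\in\Omega_1$, stay in a compact subset of $\Omega$, and $|\psi'(x_k)|\le1+C/k$. Products of consecutive derivatives thus grow at most polynomially. The derivative $\partial_\gamma^Nx_{k+1}$ equals $\psi'(x_k)\partial_\gamma^Nx_k$ plus a polynomial, with bounded coefficients, in the lower derivatives. By induction every $\gamma$-derivative of $x_k$, and hence of $A^k$, grows at most polynomially in $k$. So $Q(z)$ is $C^\infty$ in $\gamma\ge0$ for $|z|<1$. Lemma 1 extends its expansion to $\mathbb C\setminus[1,\infty)$.

To reach the cut we put $z=e^s$ and work in the domain

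$$\Sigma=\{s\neq0:\ |\arg s|<\tfrac14,\ |\operatorname{Im}s|<\pi\}.$$

The poles of Eq. (17) can all be removed by a single operator of rank one. Define

$$Q^\pm(s)=Q(e^s)+\pi\left(\cot\frac{\pi s}{\gamma}\pm i\right)\Pi_s,\qquad J_\gamma^\pm(s)=\det\left(1-e^sQ^\pm(s)B\right).\tag{18}$$

At $s=p\in\gamma\mathbb N$ the two terms of $Q^\pm$ have residues $-\gamma\Pi_p$ and $\gamma\Pi_p$, so $Q^\pm$ is holomorphic in $\Sigma$. On compact subsets it is $O(1/\gamma)$. This follows from Eq. (17) at distance at least $\gamma/4$ from $\gamma\mathbb N$, and from the maximum principle in the remaining discs.

Where $\pm\operatorname{Im}s>0$, the difference $Q^\pm(s)-Q(e^s)$ is exponentially small in $1/\gamma$. Hence $Q^\pm$ has a complete expansion there, and by Lemma 1 on all of $\Sigma$. The determinant is an entire function on the trace class, so $D_\gamma$ and $J^\pm_\gamma$ inherit these expansions. We denote the limits by the index $0$. Note that $J^-_\gamma(s)=\overline{J^+_\gamma(\bar s)}$, and that $Q^+-Q^-=2\pi i\,\Pi_s$ remains true at $\gamma=0$.

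Since $\Pi_s$ has rank at most one, $\det(1-e^s(Q+c\,\Pi_s)B)$ is an affine function of $c$. Expressing its value at $c=0$ through the two values in Eq. (18), we find

$$D_\gamma(e^s)=\frac{e^{i\pi s/\gamma}J^-_\gamma(s)-e^{-i\pi s/\gamma}J^+_\gamma(s)}{2i\sin(\pi s/\gamma)} .\tag{19}$$

In $\Sigma$ the sine has exactly the zeros of the product in Eq. (8). The eigenvalues are therefore given, with multiplicity, by the zeros of the numerator.

The function $J_0^+$ is not identically zero, because $D_0(0)=1$. Suppose that it has no zero on $[S_1,S_2]\subset(0,\infty)$. On a fixed convex symmetric neighbourhood of this interval we can then define

$$\mu_\gamma(s)=\frac1{2\pi i}\ln\frac{J^+_\gamma(s)}{J^-_\gamma(s)}\sim\mu_0(s)+\gamma\mu^{[1]}(s)+\gamma^2\mu^{[2]}(s)+\cdots .\tag{20}$$

The numerator of Eq. (19) vanishes exactly when Eq. (4) holds. The map $s\mapsto s-\gamma\mu_\gamma(s)$ has derivative $1+O(\gamma)$, so it is univalent, and it commutes with complex conjugation. The solutions are thus real and simple, and they can be expanded by iteration. We have proved the following.

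**Theorem 1.** *Assume (H1) and (H2).*

*(a) Equation (19) holds in $\Sigma$. The determinant $D_\gamma$ has a complete expansion on $\mathbb C\setminus[1,\infty)$, and the Jost functions $J^\pm_\gamma$ have complete expansions on $\Sigma$. Their coefficients are the continuations of those of $D_\gamma(e^s)$ from $\pm\operatorname{Im}s>0$.*

*(b) Let $[S_1,S_2]\subset(0,\infty)$ avoid the discrete set of zeros of $J_0^+$. For small $\gamma$, the eigenvalues $e^{-s}$ with $s$ in a fixed complex neighbourhood of this interval are exactly those given by Eq. (4). They are real and simple. For every $N$, uniformly in $n\gamma\in[S_1,S_2]$, the solution with label $n$ is*

$$s_n=n\gamma+\sum_{j=1}^{N-1}\gamma^jm_j(n\gamma)+O(\gamma^N),\qquad m_1=\mu_0,\quad m_2=\mu^{[1]}+\mu_0\mu_0',\tag{21}$$

*with real analytic functions $m_j$. Modulo $\pi$, one has $\pi\mu_0(s)=\arg D_0(e^s+i0)$.*

Away from the cut, Hurwitz's theorem shows that the zeros of $d_\gamma$ converge to those of $D_0$. Only the zeros of $D_0$ and of its boundary values can therefore disturb the Rydberg series.

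## IV. The intermittent situation

From now on we consider the maps (2). For them no such disturbance occurs.

**Theorem 2.** *For the cusp map, $D_0(z)\ne0$ on $\mathbb C\setminus[1,\infty)$, and $J_0^\pm(s)\ne0$ for all $s>0$.*

The proof uses a class of perturbations that keep the spectrum real. If there were a zero on the cut, some of these perturbations would push it into the upper half plane. The second order calculation involved is the one behind Fermi's golden rule [12].

*The perturbations.* For $\alpha=(j,\tau)$, with an integer $j\ge0$, put $f_\alpha=(x-\tau)^j$ and $b_\alpha(h)=h^{(j)}(\tau)/j!$. We call

$$U=(1+\eta_1f_{\alpha_1}\otimes b_{\alpha_1})\cdots(1+\eta_Nf_{\alpha_N}\otimes b_{\alpha_N})\tag{22}$$

*admissible* if $\eta_i>-1$ and $\frac12\le\tau_1\le\dots\le\tau_N<1$. The identity is admissible, with $\tau_N$ read as $\frac12$.

**Lemma 2.** *For $0<r<1$ and admissible $U$, all zeros of $\det(1-zHU)$ are positive.*

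*Proof.* Put $\xi=1-x$. Then $H(\frac12-x)^k=0$ for odd $k$, while

$$H(\tfrac12-x)^k=2^{-k}(\epsilon+2r\xi)\,[\xi(\epsilon+r\xi)]^k\qquad(k\text{ even}).\tag{23}$$

Call a matrix TN if all its minors are nonnegative. Let $L$ be the lower triangular matrix whose $k$th column lists the coefficients of $[\xi(\epsilon+r\xi)]^k$. It satisfies $L=(1\oplus L_1)(1\oplus L)$, where $L_1$ is the nonnegative bidiagonal matrix of multiplication by $\epsilon+r\xi$. Induction on the size of the leading sections shows that $L$ is TN; this is a case of the criterion of Chen and Wang [13]. By Eq. (23), the matrix of $H$ from the basis $(\frac12-x)^k$ to the basis $\xi^k$ is TN.

For $\tau\le\tau'$, the change from the basis $(\tau'-x)^k$ to $(\tau-x)^k$ is a Pascal matrix, which is TN. Each factor in Eq. (22) is positive diagonal in the basis belonging to its own $\tau$. All columns involved are finite, so the Cauchy-Binet formula shows that $HU$ is TN in the basis $\xi^k$.

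For $\varrho$ slightly larger than $1$ we have $\frac12+\frac12\varrho(\epsilon+r\varrho)<\varrho$. Both branches then map $|\xi|<\varrho$ compactly into itself, so $HU$ is of trace class on this disc, where the $\xi^k$ are orthogonal. Its determinant is the locally uniform limit of the determinants of its sections. Finite TN matrices have nonnegative eigenvalues [14], and Hurwitz's theorem finishes the proof. ∎

Since $H$ is an $L^1$ contraction, the zeros of $D_\gamma$ lie in $[1,\infty)$. Letting $\gamma\to0$ gives the first assertion of Theorem 2.

For the second, set $B_U=B+H(U-1)$ and

$$K_U=zQB_U,\qquad D_U=\det(1-K_U),\qquad G_U=(1-K_U)^{-1}Q .$$

On polynomials, $G_U=\sum_kz^k(HU)^k$ for small $z$. If $U(1+V)$ is also admissible, then $V$ has finite rank and its range consists of polynomials. Therefore

$$D_{U(1+V)}=D_U\,\det\left[1-V(G_U-1)\right].\tag{24}$$

The determinant $\det(1-zHU)$ changes by the same factor, so Eq. (8) remains valid for $HU$.

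In the rest of this section $\gamma=0$. We define $K^\pm_U$, $G_U^\pm$ and $J^\pm_U=\det(1-K_U^\pm)$ by using $Q^\pm(s)$ in place of $Q$. Equation (24) continues analytically to these objects. Lemma 2 and Hurwitz's theorem give

$$J_U^+(s)\ne0\qquad\text{for }s\in\Sigma,\ \operatorname{Im}s>0,\ U\text{ admissible}.\tag{25}$$

Fix $s_*>0$ and $z_*=e^{s_*}$. We need three observations.

*(i) Neither $e_{s_*}$ nor $\ell_{s_*}$ vanishes.* This is clear for $e_{s_*}$. The set $X(\Gamma)\cup\{0\}$ is a rectifiable Jordan curve, on which $e^{s_*\Phi(2/x)}$ is bounded. If $\ell_{s_*}=0$, all moments of this function vanish, so its Cauchy integral is zero outside the curve. By the jump relation the integral equals $e^{s_*\Phi(2/x)}$ inside. The curve leaves $0$ into the left half plane, so the Cauchy integral is $O(1/x)$ as $x\downarrow0$. This contradicts the exponential growth of $e^{s_*\Phi(2/x)}$.

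*(ii) Call an admissible $U$ regular if $h=z_*HUh$ has no polynomial solution $h\neq0$. The identity is regular, and regularity survives appending a given factor with sufficiently small $\eta$.* By Eq. (23) at $r=1$, a solution is a combination of the powers $\xi^{4j+1}$. If its degree is $4j+1$, its coefficient of $(\frac12-x)^{4j}$ is nonzero. Let $M\ge0$ bound the degrees in the range of $U-1$. If $4j>M$, then $HUh$ has degree $8j+1$, which is impossible. Hence $\deg h\le M+1$, and injectivity on this finite dimensional space is an open condition. For $U=1$ only multiples of $\xi$ remain. They are excluded because $H\xi=\xi$ and $z_*\ne1$.

*(iii) Let $U$ be regular and put $\mathcal E=\{h\in\mathcal B_1:(1-K_U^+(s_*))h\in\mathbb Ce_{s_*}\}$. If a bounded operator $Z:\mathcal B\to\mathcal E$ satisfies $b_\alpha(Zf_\alpha)=0$ for all $j$ and all $\tau\in[\tau_N,1)$, then $Z=0$.* Near $x=1$ both $x$ and $\psi(x)$ lie in $\Omega_1$. There we have $(1-z_*A)e_{s_*}=0$ and, by continuation, $(1-z_*A)Q^+(s_*)g=g$. A polynomial in $\mathcal E$ therefore solves $h=z_*HUh$, and so it vanishes. Now suppose that $Z$ annihilates the polynomials of degree below $j$. The hypothesis says that the $j$th derivative of $Zx^j$ vanishes on an interval. Thus $Zx^j$ is a polynomial, hence zero. Induction and the density of polynomials give $Z=0$.

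The range of $K_U^+(s_*)-K_U^-(s_*)$ lies in $\mathbb Ce_{s_*}$, so $\mathcal E$ is invariant under complex conjugation.

*Reduction to a simple zero.* Assume that $J_U^+(s_*)=0$ for a regular $U$. Since $(1-K_U^+)^{-1}=1+e^sG_U^+B_U$, the operator $G^+_U$ has a pole at $s_*$. Its leading Laurent coefficient $Z$ has range in $\ker(1-K_U^+(s_*))\subset\mathcal E$.

Put $g_\alpha=b_\alpha(G_U^+f_\alpha)$. By Eq. (24), appending one factor to $U$ multiplies $J_U^+$ by $1+\eta-\eta g_\alpha$. By Eq. (25), $g_\alpha$ takes no value in $\mathbb R\setminus[0,1]$ when $\operatorname{Im}s>0$. At a pole of order $k$, a function takes large real values along $2k$ arcs that leave the pole at equal angles. None of these arcs may enter the upper half plane. A pole of $g_\alpha$ at $s_*$ is therefore simple, with real residue.

Applying (iii) to $Z$, we see that some $g_\alpha$ has a pole of the same order as $G_U^+$, so this order is one. Applying (iii) to $Z-\overline Z$, we see that $Z$ is real. Appending the factor for such an $\alpha$, with small $\eta\ne0$, lowers the order of the zero of $J_U^+$ by exactly one and preserves regularity. After finitely many steps the zero is simple. The kernel is then one-dimensional, and

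$$G_U^+(s)=\frac{v\otimes w}{s_*-s}+Y(s),\qquad (1-K_U^+(s_*))v=0,$$

with real nonzero $v,w$ and with $Y$ holomorphic at $s_*$.

*The jump across the cut.* The resolvent identity gives

$$G_U^+-G_U^-=2\pi i\,\phi\otimes\chi,\qquad \phi=(1-K_U^+)^{-1}e_s,\quad \chi=\ell_s(1-e^sB_UQ^-)^{-1}.\tag{26}$$

By (i), neither of the meromorphic functions $\phi,\chi$ has a zero at $s_*$. The left side has no pole, because the residue is real. Hence neither $\phi$ nor $\chi$ has a pole. Writing $\phi,\chi$ for their values at $s_*$, we get $\operatorname{Im}Y(s_*)=\pi\,\phi\otimes\chi$. After multiplying them by reciprocal constants we may take both to be real. Note that $\phi\in\mathcal E$, and that $\phi$ is not a multiple of $v$, since $(1-K_U^+(s_*))\phi\ne0$.

*The golden rule.* Append two arbitrary factors with $\tau\in[\tau_N,1)$, in admissible order, and write their product as $1+V$. By Eq. (24), the new Jost function vanishes at the solution near $s_*$ of

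$$s_*-s=w\left([1-V(Y(s)-1)]^{-1}Vv\right).$$

Expanding in the two small parameters $\eta=(\eta_1,\eta_2)$, we obtain

$$-\operatorname{Im}s=\pi\left[\sum_{i=1}^2\eta_i\,w(f_{\alpha_i})\,b_{\alpha_i}(\phi)\right]\left[\sum_{i=1}^2\eta_i\,\chi(f_{\alpha_i})\,b_{\alpha_i}(v)\right]+O(|\eta|^3).\tag{27}$$

By Eq. (25) this is nonnegative for all small real $\eta$. The two linear forms in brackets must then be linearly dependent. As the pair was arbitrary, $w(f_\alpha)b_\alpha(\phi)$ and $\chi(f_\alpha)b_\alpha(v)$ are linearly dependent functions of $\alpha$. By (iii), the nonzero operators $\phi\otimes w$ and $v\otimes\chi$ are proportional. This makes $\phi$ a multiple of $v$, a contradiction.

Thus $J_U^+(s_*)\ne0$ for every regular $U$, in particular for $U=1$. This completes the proof of Theorem 2.

## V. The spectrum of the piecewise parabolic maps

By Lemma 2 we may order the nonzero eigenvalues as $1=\lambda_0\ge\lambda_1\ge\dots>0$. By Theorem 2, Theorem 1(b) applies to every compact interval of $(0,\infty)$. It remains to treat the upper edge and to identify the label in Eq. (4) with the rank of the eigenvalue.

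Appendix B shows that there is $p_0>0$ such that the eigenvalues with $n\gamma\le p_0$ are simple and, for $n\ge1$,

$$-\ln\lambda_n=n\gamma+4n\gamma^2+20\,n^2\gamma^3\ln(n\gamma)+O(n^2\gamma^3).\tag{28}$$

Choose $\mu_0$ continuous on $(0,\infty)$, and let $\gamma\to0$ with $n\gamma\to p\in(0,p_0)$. Comparing Eqs. (4) and (28), we get

$$\mu_0(p)=4p+20\,p^2\ln p+O(p^2)\tag{29}$$

up to an integer. By continuity this integer is constant for small $p$, and we normalize it to zero. Label and rank then agree when $n\gamma$ is near a small fixed $p$. The solutions of Eq. (4) increase with the label, and there are no other eigenvalues, so the agreement persists up to any fixed $S$. For $p_0\le n\gamma\le S$, Eq. (28) only says that $-\ln\lambda_n=n\gamma+O(\gamma)$, which follows from Eq. (21). We arrive at the following result.

**Theorem 3.** *Consider the maps (2) and fix $0<S_1<S$. For small $\gamma$, the eigenvalues $\lambda_n$ with $n\gamma\le S$ are simple. Equation (28) holds uniformly in $1\le n\le S/\gamma$. The expansion (21) of $s_n=-\ln\lambda_n$ holds to every order, uniformly in $S_1\le n\gamma\le S$. Its coefficients are real analytic on all of $(0,\infty)$, and the quantum defect satisfies Eq. (29).*

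Inserting $\gamma=\epsilon/2+\epsilon^2/8+O(\epsilon^3)$ into Eq. (28) gives Eq. (5). The remainder in Eq. (3) is therefore not $O(\epsilon^3)$, and because of the logarithm it would not be so for any choice of the second order coefficient.

The following comparison is heuristic and is not used in the proofs. In Ref. [3] the irregular Coulomb function is admixed to the eigenfunctions, but it is assumed to leave the eigenvalues unchanged. In quantum defect theory such an admixture shifts the levels. The table of Ref. [3] gives a phase shift of modulus $3.18\,(1-\lambda)$ at its largest $\lambda$. A phase shift $\pi s$ moves $s_n$ by $n\epsilon^2/4$, which is the difference between the second order terms of Eqs. (3) and (5).

## VI. Conclusion

The analogy between near-intermittent spectra and atomic spectra can be made exact, provided that the atom has a core. The laminar branch supplies the Rydberg series $e^{-n\gamma}$. The other branches enter through a quantum defect, whose expansion is determined by analytic continuation from the periodic orbits other than the marginal one. For the piecewise parabolic maps this single series accounts for all nontrivial eigenvalues above any fixed positive threshold.

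Our estimates are not uniform as $\lambda\to0$. For a general family the Jost function may have real zeros, near which Eq. (19) has to be used in place of Eq. (4).

## Appendix A: Continuation of asymptotic expansions

We prove Lemma 1, assuming without loss that $M\ge0$. Let $(\mathcal Tf)_\gamma=f_{\gamma/2}$ and

$$g=\prod_{j=0}^{N-1}(\mathcal T-2^{-j})\,f .$$

The product annihilates $1,\gamma,\dots,\gamma^{N-1}$. Hence $g_\gamma=O(\gamma^N)$ on a closed subdisc, while $g_\gamma=O(\gamma^{-M})$ on compact sets.

Fix a compact set $\mathcal K$. The three circles theorem, applied along a chain of discs, gives $g_\gamma=O(\gamma^{\theta N-M})$ on $\mathcal K$, with $\theta>0$ independent of $N$. Choose $N$ with $\theta N-M\ge\frac12$.

Suppose that $j\ge1$ and $(\mathcal T-2^{-j})h=O(\gamma^{1/2})$ on $\mathcal K$. Then $m(\gamma)=\gamma^{-1/2}\sup_{\mathcal K}\|h_\gamma\|$ satisfies $m(\gamma/2)\le2^{-1/2}m(\gamma)+C$. For the families at hand $m$ is bounded on one dyadic interval, so it is bounded as $\gamma\to0$.

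Removing the factors with $j\ge1$ in this way, we are left with $f_{\gamma/2}-f_\gamma=O(\gamma^{1/2})$. Summation shows that $f_\gamma$ is bounded on $\mathcal K$. By Vitali's theorem it converges locally uniformly to a holomorphic limit $f^{[0]}$. The family $(f_\gamma-f^{[0]})/\gamma$ again satisfies the hypotheses, and induction gives the complete expansion. ∎

## Appendix B: Derivation of the expansion at the upper edge

The invariant density of the maps (2) is $P=2\psi'=1+r-2rx$. It vanishes at $x_c=1+O(\gamma)\in\Omega_1$. Since

$$K(z)h=\sum_{k\ge1}z^k(\psi^k)'\,h(1-\psi^k),$$

the range of $K$ lies in $\mathcal B'=\{h\in\mathcal B_1:h(x_c)=0\}$. We may therefore compute $D_\gamma$ on $\mathcal B'$. We write $\|\cdot\|'$ for operator norms on this subspace. For $h\in\mathcal B'$ and small $x$,

$$|Bh(x)|\le C(\gamma+|x|)\,\|h\|.\tag{B1}$$

Throughout this appendix $p$ and $p'$ belong to $\gamma\mathbb N$.

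*Estimates for $p\le1$.* In Eq. (11) we now have $\rho=x/2+O(\gamma+x^2)$. Hence $F(t)=t+1+1/t+O(\gamma+t^{-2})$ for real $t\le C/\gamma$. It follows that $F^k(R)=k+\ln k+O(1)$ for $1\le k\le C/\gamma$. Since $\Phi(F^k(R))=R+k$, we get, with $t_p=R+1/p$,

$$\beta_p:=\Phi(t_p)-t_p=\ln p+O(1).$$

For exponents in $\gamma\mathbb N$ the integrand of Eq. (13) is periodic, so we may replace $\Gamma$ by $\Gamma+1/p$. On the new path, Eqs. (10) and (12) give

$$|X|\le Cp,\qquad |X'|\le Cp^2,\qquad |\Phi-t-\beta_p|\le\min(Cp,\tfrac1{20})\,|y| .$$

Consequently $|\Phi|\le C(1/p+|y|)$, and $|e^{\zeta\Phi}|\le Ce^{-p|y|/5}$ for real $\zeta\in[p/2,2p]$. Integrating over $y$ and using Eq. (B1), we find for $p'\in[p/2,2p]$

$$\begin{aligned}&\|\ell_p\|\le Cp,&&\|\ell_{p'}-\ell_p\|\le C|p'-p|,\\&\|\ell_pB\|'\le Cp^2,&&\|(\ell_{p'}-\ell_p)B\|'\le Cp\,|p'-p| .\end{aligned}\tag{B2}$$

Since $X=2\gamma\sum_{n\ge1}e^{-n\gamma t}$ for $\operatorname{Re}t>0$, replacing $\Phi$ by $t+\beta_p$ would give $\ell_p(1)=2pe^{p\beta_p}$ exactly. The error of this replacement is at most $C\int p^4|y|e^{-p|y|/5}dy=O(p^2)$. Therefore

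$$\omega(p):=\frac{e^{-pu(1)}\ell_p(1)}{p}=2\,[1+p\ln p+O(p)].\tag{B3}$$

Integrating Eq. (15) with $g=1$, we obtain for $y_k=\psi^k(1)$

$$y_k=\gamma\sum_p\omega(p)e^{-pk}\qquad(k\ge k_0).\tag{B4}$$

*The operator $K(1)$.* Equations (16) and (B2) give $\|A^k\|\le C/k^2$. So $K(1)$ depends continuously on $\gamma\ge0$ in norm. Put $I(h)=\int_{1/2}^1h\,dx$. A change of variables gives $IK(1)=I$, and $BP=P-AP$ gives $K(1)P=P$.

At $\gamma=0$ the eigenvalue $1$ is simple. Indeed, let $h$ be a real fixed vector. Then $h/P$ is continuous on $[\frac12,1]$, and its value at $x$ is an average, with positive weights, of its values at the points $1-\psi^k(x)$. If an extremum is attained at $x$, it is attained at $\psi_1(x)$, and so at the fixed point of $\psi_1$. Thus $h/P$ is constant. There is no Jordan block, because $I(P)\ne0$.

Put $\mathcal N(z)=1-K(z)+P\otimes I/I(P)$. We conclude that $\mathcal N(1)^{-1}$ is bounded uniformly in small $\gamma$. It preserves $\mathcal B'$.

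Write $K(z)-K(1)=(z-1)T(z)$, where $T(z)=\sum_{j\ge0}z^j\sum_{k\ge j}A^kB$. We have $\mathcal N(1)P=P$ and $I\mathcal N(1)=I$. Wherever $\mathcal N(z)$ is invertible, the rank one determinant formula gives

$$D_\gamma(z)=\frac{(1-z)\det\mathcal N(z)}{I(P)}\,\Delta(z),\qquad \Delta=I(TP)+(z-1)\,I(T\mathcal N^{-1}TP).\tag{B5}$$

Since $\sum_{k\ge j}A^kBP=A^jP=2(\psi^{j+1})'$ and $y_1=\frac12$, the main term is

$$I(TP)=2\sum_{j\ge0}z^j(y_{j+1}-y_{j+2})=1+2(z-1)\sum_{j\ge0}z^jy_{j+2}.\tag{B6}$$

These identities hold for $|z|<1$ and extend meromorphically.

*Summation near a pole.* Fix $p=n\gamma\le p_0$, with $p_0$ small. Let $z=e^s$ with $|s-p|\le\gamma/2$, and put

$$\kappa=\frac{\gamma p}{s-p},\qquad \Lambda=\ln\frac1p .$$

Suppose that $\|c(p')\|\le M$ for $p'<2p$, and that $\|c(p')-c(p)\|\le M|p'-p|/p$ for $p/2\le p'<2p$. Then

$$\gamma\sum_{p'<2p}\frac{c(p')}{1-e^{s-p'}}=-\frac\kappa p\,c(p)+O(M).\tag{B7}$$

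To see this, use $(1-e^{s-p'})^{-1}=(p'-s)^{-1}+O(1)$ and replace $c(p')$ by $c(p)$, at a cost $O(M)$. The remaining terms with $p'=p\pm j\gamma$, $j\ge1$, add up in pairs to $O(M/j^2)$.

By Eq. (16), $T(z)$ is a bounded operator plus $z^{k_0}\gamma\sum_{p'}c(p')/(1-e^{s-p'})$, where

$$c(p')=\frac{e^{-p'k_0}\,\Pi_{p'}B}{1-e^{-p'}} .$$

By Eq. (B2), $\|c(p')\|'\le Cp'e^{-p'}$, and Eq. (B7) applies with $M=Cp$. For $p'\ge2p$ we have $|1-e^{s-p'}|\ge C^{-1}\min(1,p')$, so these terms contribute $O(1)$. Thus $\|T\|'\le C$ when $|\kappa|\le1$. In this range $\mathcal N(z)$ is invertible, and $\Delta=I(TP)+O(p)$.

Next insert Eq. (B4) into Eq. (B6). Now $c(p')=e^{-p'k_0}\omega(p')$, and Eq. (B7) applies with $M=C$. The terms with $p'>1$ contribute $O(1)$. Those with $2p\le p'\le1$ give

$$\gamma\sum\left[2+O\big(p'(1+|\ln p'|)\big)\right]\left[\frac1{p'}+O\left(1+\frac p{p'^2}\right)\right]=2\Lambda+O(1).$$

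Using Eq. (B3), $z-1=s(1+O(p))$ and $\kappa s/p=\kappa+\gamma$, we arrive at

$$\Delta=1+4s\Lambda-4\kappa(1-p\Lambda)+O(p)\qquad(|\kappa|\le1).\tag{B8}$$

*Counting and locating the zeros.* On the circle $|s-p|=\gamma/2$ we have $|\kappa|=2p$, so $\Delta=1+O(p\Lambda)$ has winding number zero. So has $1-z$. So has $\det\mathcal N(z)$, because the segment from $\mathcal N(1)$ to $\mathcal N(z)$ consists of invertible operators. By Eq. (8), $d_\gamma(e^s)$ has exactly one zero inside the circle and none on it.

In the disc $|s|\le\gamma/2$ there is no pole. The same estimates give $\|T\|'\le C$ and $\Delta=1+O(\gamma|\ln\gamma|)$, so the only zero there is the simple one at $s=0$. These discs cover the real axis in the range considered. By Lemma 2, the zero in the $n$th disc is therefore $-\ln\lambda_n$.

For real $s$ the function $\Delta$ is real, and by Eq. (B8) it changes sign between $\kappa=\frac18$ and $\kappa=\frac12$. At the zero we thus have $s=p+O(\gamma p)$, and so $s\Lambda=p\Lambda+O(p)$. Equation (B8) then yields $1/\kappa=4[1-5p\Lambda+O(p)]$, that is,

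$$s=p+\frac{\gamma p}{\kappa}=p+4\gamma p+20\,\gamma p^2\ln p+O(\gamma p^2).$$

This is Eq. (28). ∎
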